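\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}

\title{Self embeddings of irreducible self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F\subseteq\RR^d$ be a strongly separated self-affine set whose linear parts are strongly irreducible. We prove that, up to composition with the generating maps, only finitely many non-constant affine maps take $F$ into itself. All of them are invertible, and their images have non-empty interior in $F$. If the linear parts are Zariski dense, then every sufficiently smooth map taking $F$ into itself agrees locally on $F$ with one of these maps or its conjugates by the generating dynamics, wherever its derivative is non-zero. Similar conclusions hold for maps that take only a set of positive measure into $F$. The results hold in every dimension and need no domination, arithmetic or dimension hypothesis.
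\end{abstract}

\tableofcontents

\section{Introduction}

A self-affine set $F\subseteq\RR^d$ is mapped into itself by the contractions that define it, and by their compositions. This paper asks what else can map $F$ into itself. One expects that, unless $F$ is visibly degenerate, there is essentially nothing else, so that the geometry of the set determines the dynamics that produced it.

The model for such statements is Furstenberg's theorem \cite{Fu} that an infinite proper closed subset of the circle cannot be invariant under two multiplicatively independent integers. A version for measures and smooth maps is due to Hochman \cite{Ho}. For homogeneous self-similar sets on the line, Feng and Wang \cite{FW} proved under mild conditions that the ratio of a self-embedding is a rational power of the defining ratio. Elekes, Keleti and M\'ath\'e \cite{EKM} treated strongly separated self-similar sets in $\RR^d$. They showed that a similarity $g$ with $g(F)\subseteq F$ has a power in the group generated by the defining maps, and that $F\cap g(F)$ has positive self-similar measure exactly when it has interior in $F$. Smooth maps of Cantor sets on the line were studied by Cooper and Pignataro \cite{CP}. For affine embeddings between self-similar sets see \cite{FHR,Al2,AHW,SU}.

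The corresponding problem for self-affine sets was raised in \cite[Open Question 2]{FW}; see also \cite[Section 4]{Al1}. The results of \cite{EKM} cover affine maps close to the identity. Global results have been obtained for carpets. Algom and Hochman \cite{AH} proved that a similarity taking a non-product Bedford--McMullen carpet with independent bases into itself is an isometry, and further results on carpets appear in \cite{Al3,KOR,Xi,HRX}. The linear parts of a carpet are diagonal, and these arguments rely on the two invariant directions. A typical self-affine set has no invariant direction. As far as we know, the self-embeddings of such sets have not been classified, even in the plane.

We give this classification in every dimension. Throughout, $F$ is the attractor of a finite system $\Phi=\{\phi_i(x)=A_ix+t_i\}_{i\in\Lambda}$, where $|\Lambda|\ge2$, $A_i\in GL_d(\RR)$ and $\|A_i\|<1$. We always assume \emph{strong separation}: the sets $\phi_i(F)$ are pairwise disjoint. For a word $I=i_1\ldots i_n$, possibly empty, write $\phi_I=\phi_{i_1}\cdots\phi_{i_n}$ and $A_I=A_{i_1}\cdots A_{i_n}$, and call $F_I=\phi_I(F)$ a cylinder. We say that $\Phi$ is \emph{strongly irreducible} if no finite union of proper non-zero subspaces is invariant under all the $A_i$.

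\begin{theorem}\label{thm:affine}
Let $\Phi$ be strongly irreducible. There is a finite set $\cN$ of invertible affine maps such that a non-constant affine map $g$ satisfies $g(F)\subseteq F$ if and only if $g=\phi_Jh$ for some word $J$ and some $h\in\cN$. For every such $g$ the set $g(F)$ has non-empty interior in $F$, and
\[
g^p=\phi_I\phi_K\phi_I^{-1}
\]
for some words $I,K$ and some $1\le p\le|\cN|$.
\end{theorem}

The last statement is a logarithmic commensurability theorem: the eigenvalues of the linear part of $g$ are $p$-th roots of those of $A_K$. Irreducibility alone would not suffice. If $C$ is the middle-thirds Cantor set, then $C\times C$ is generated by four maps whose linear part is $1/3$ times a rotation by a right angle. Yet $C\times C$ is mapped into itself by every matrix $\diag(3^{-a},3^{-b})$ with $a,b\in\mathbb N$, and by the projections to the axes. Some separation is also needed, since otherwise $F$ may contain a ball.

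Next we allow non-linear maps. Say that $\Phi$ is \emph{Zariski dense} if no non-zero polynomial on the space of $d\times d$ matrices vanishes at every $A_I$. This is the generic situation, and it implies strong irreducibility. In the plane it means that $\Phi$ is strongly irreducible and is not affinely conjugate to a system of similarities. Put
\[
\alpha_+=\max_i\|A_i\|,\qquad \alpha_-=\min_i\|A_i^{-1}\|^{-1},\qquad \kappa=\frac{\log\alpha_-}{\log\alpha_+}\ge1 .
\]

\begin{theorem}\label{thm:smooth}
Let $\Phi$ be Zariski dense and let $r\ge\kappa^2$ be an integer. Let $U\subseteq\RR^d$ be open and let $g:U\to\RR^d$ be a $C^r$ map with $g(F\cap U)\subseteq F$. Then every $x\in F\cap U$ with $Dg(x)\neq0$ lies in a cylinder $F_I$ on which
\[
g=\phi_Jh\phi_I^{-1}
\]
for some word $J$ and some $h\in\cN$.
\end{theorem}

We do not assume that $g$ is injective or that $Dg(x)$ is invertible. The same rigidity holds when only part of $F$ is mapped into $F$. Call a probability measure $\mu$ on $F$ \emph{regular} if there is $c>0$ with $\mu(F_{Ii})\ge c\mu(F_I)$ for all words $I$ and all $i\in\Lambda$. Every self-affine measure with positive weights is regular.

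\begin{theorem}\label{thm:measure}
Let $\mu$ be a regular measure on $F$.
\begin{enumerate}
\item Let $\Phi$ be strongly irreducible and $g$ affine, or let $\Phi$ be Zariski dense and $g$ real-analytic on a connected open set. If $g$ is non-constant and $\mu(g^{-1}F)>0$, then $g=\phi_Jh\phi_I^{-1}$ for some words $I,J$ and some $h\in\cN$.
\item Let $\Phi$ be Zariski dense and let $g$ be $C^r$ on an open set, where $r\ge\kappa^2$. At $\mu$-almost every $x\in g^{-1}F$ with $Dg(x)\ne0$, the map $g$ agrees with one of the countably many maps $\phi_Jh\phi_I^{-1}$, where $x\in F_I$ and $h\in\cN$.
\end{enumerate}
\end{theorem}

In particular, for strongly irreducible $\Phi$ and invertible affine $g$, we have $\mu(F\cap g(F))>0$ if and only if $F\cap g(F)$ has interior in $F$. This extends the dichotomy of \cite{EKM} to self-affine sets. It also follows that the local smooth classification of Zariski dense sets is the same as their local affine classification.

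\begin{Corollary}\label{cor:two}
Let $F,F'\subseteq\RR^d$ be attractors of strongly separated Zariski dense systems. Define $\kappa$ using the matrices of both systems, and let $r\ge\kappa^2$ be an integer. If $g:U\to U'$ is a $C^r$ diffeomorphism with $g(F\cap U)=F'\cap U'$, then $g|_{F\cap U}$ is locally affine.
\end{Corollary}

We do not know whether $C^1$ regularity suffices in these statements.

As in the self-similar case \cite{EKM,FHR,AHW}, we study the renormalized maps $\phi_J^{-1}g\phi_I$. The new difficulty is that the rescaling is not conformal. Limits of these maps may be singular, and if $g$ is smooth they may be non-linear polynomials, as in the theory of normal forms \cite{St}. In the plane one could attack singular affine limits with the projection theorem of B\'ar\'any, Hochman and Rapaport \cite{BHR}. Our argument uses no dimension theory. We admit all the degenerate maps and consider those of the least rank $k$, which form a compact family after normalization.

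There are then two steps. First, only boundedly many members of this family have the same image. Otherwise we compose nearby members to produce a long chain of short steps inside a cylinder, contradicting strong separation. This construction adapts an idea of Fraser, Henderson, Olson and Robinson \cite{FHOR} for overlapping self-similar sets. The minimality of $k$ is what stops the chain from collapsing. Second, this bound lets us count the cylinders that meet $g(F)$, and shows that $g(F)$ has positive mass for a Gibbs measure of Feng \cite{Fe}. That forces $k=d$, and the theorems follow.

\medskip
\textbf{Organization.} Section \ref{sec:prelim} sets up notation and collects elementary facts. Section \ref{sec:tangent} constructs polynomial limits of smooth maps. Section \ref{sec:rank} studies embeddings of least rank. Theorem \ref{thm:affine} is proved in Section \ref{sec:affine}, and the remaining results in Section \ref{sec:smooth}. The polynomial case of Proposition \ref{prop:bounded}, which is not needed for affine maps, is deferred to Section \ref{sec:poly}.

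\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Cylinders and chains}

Let $\Phi^*=\{\phi_I\}$, where $I$ ranges over all finite words. By strong separation, distinct words give distinct maps. The level of $F_I$ is the length $|I|$. For $x\in F$, let $x|n$ be the word of length $n$ with $x\in F_{x|n}$. Let $\Delta>0$ be the least distance between distinct first-level cylinders. An $\eta$-\emph{chain} is a finite sequence whose consecutive points are at distance at most $\eta$.

\begin{Lemma}\label{lem:chain}
There is a function $\omega$, with $\omega(\eta)\to0$ as $\eta\to0$, that has the following property. Let $\eta<\Delta$, let $J$ be any word, and let $y_0,\dots,y_m$ be an $\eta$-chain in $\phi_J^{-1}(F)$ with $y_0\in F$. Then every $y_j$ lies in $F$, and $|y_m-y_0|\le\omega(\eta)$.
\end{Lemma}

\begin{proof}
Let $y\in F$ and $y'\in\phi_J^{-1}(F)$ be distinct, and let $F_K$ be the smallest cylinder containing $\phi_Jy$ and $\phi_Jy'$. The images of these two points under $\phi_K^{-1}$ are at least $\Delta$ apart. If $K$ is a prefix of $J$, then $|y-y'|\ge\Delta$. Otherwise $K=JK'$, both $y$ and $y'$ lie in $F_{K'}$, and $|y-y'|\ge\alpha_-^{|K'|}\Delta$. So if $\eta<\alpha_-^\ell\Delta$, the whole chain lies in one cylinder of level $\ell$.
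\end{proof}

\subsection{Two classes of maps}

We treat two cases together.
\begin{itemize}
\item[(A)] $\Phi$ is strongly irreducible, $\cP$ is the space of affine maps $\RR^d\to\RR^d$, and $r=1$.
\item[(Z)] $\Phi$ is Zariski dense, $\cP$ is the space of polynomial maps $\RR^d\to\RR^d$, and $r\ge\kappa^2$ is an integer.
\end{itemize}
Write $\cP_q$ for the maps in $\cP$ of degree at most $q$. We use the standard facts that the Zariski closure of a semigroup of invertible matrices is a group, and that the image of a real algebraic group under an algebraic homomorphism is open in its Zariski closure.

\begin{Lemma}\label{lem:zariski}
In case (Z), $\Phi^*$ is Zariski dense in the space of all affine maps.
\end{Lemma}

\begin{proof}
Let $\mathbb G$ be the Zariski closure of $\Phi^*$ in the affine group. Every matrix of positive determinant is the linear part of an element of $\mathbb G$. In particular $\mathbb G$ contains a homothety of ratio $1/2$. Since $F$ is not a point, some $\phi_i$ moves the centre of this homothety, and the commutator of the two maps is a non-trivial translation. By conjugation, $\mathbb G$ contains all translations. Hence it contains all orientation-preserving affine maps.
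\end{proof}

\begin{Lemma}\label{lem:generic}
Let $g\in\cP$ be non-constant.
\begin{enumerate}
\item Given finitely many pairs of points $y_j\ne y_j'$, there is $\psi\in\Phi^*$ such that $g\psi(y_j)\neq g\psi(y_j')$ for all $j$.
\item Given a point $y$ and a vector $v\ne0$, there is $\psi\in\Phi^*$ with $D(g\psi)(y)v\ne0$.
\item The map $g$ is non-constant on every cylinder.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (Z), each of (1) and (2) asks that a non-zero polynomial in $\psi$ not vanish, so Lemma \ref{lem:zariski} applies.

In case (A), both ask for a word $I$ with $A_Iv_j\notin\ker Dg$ for finitely many given vectors $v_j\ne0$. Let $G$ be the Zariski closure of $\{A_I\}$ and $G^0$ its Zariski identity component. If there is no such word, then, since $G^0$ is an irreducible variety, $G^0v_j\subseteq\ker Dg$ for some $j$. The span of $G^0v_j$ is then a proper non-zero subspace with a finite $G$-orbit, contrary to strong irreducibility.

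For (3), apply (1) to $g\phi_I$ and two points of $F$.
\end{proof}

By (3), $\|g\|=\max_{x\in F}|g(x)|$ is a norm on each $\cP_q$. We use the same notation for scalar functions. The \emph{rank} of $g\in\cP$ is the largest rank of $Dg(x)$ over $x\in\RR^d$. Applying (3) to the minors of $Dg$ shows that it is attained in every cylinder.

\subsection{Full points and measures}

For compact $E\subseteq F$ write $E_I=\phi_I^{-1}(E\cap F_I)$. We call $x\in E$ a \emph{full point} of $E$ if $E_{x|n}\to F$ in the Hausdorff metric. If $\mu$ is regular, then $\mu$-almost every point of $E$ is full. Indeed, by the martingale theorem $\mu(E\cap F_{x|n})/\mu(F_{x|n})\to1$ for almost every $x\in E$, while each sub-cylinder of $F_{x|n}$ of level $n+\ell$ has relative mass at least $c^\ell$.

\begin{Lemma}\label{lem:null}
Let $f\not\equiv0$ be an affine function in case (A), or a real-analytic function on a connected open set in case (Z). Then $\mu(\{f=0\})=0$ for every regular $\mu$.
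\end{Lemma}

\begin{proof}
Otherwise some compact $E\subseteq F\cap\{f=0\}$ has a full point $x$. In case (A) put $P_n=f\phi_{x|n}$. In case (Z), let $s$ be the order of vanishing of $f$ at $x$. Let $P_n$ be the Taylor polynomial of $f\phi_{x|n}$ at $\phi_{x|n}^{-1}(x)$, of degree $s'=\lceil\kappa s\rceil$. Its terms of degree $s$ show that $\|P_n\|\gtrsim\alpha_-^{sn}$, while the remainder is $O(\alpha_+^{(s'+1)n})=o(\alpha_-^{sn})$ on $F$.

In both cases $P_n/\|P_n\|$ tends to zero uniformly on $E_{x|n}$. A subsequential limit has norm one and vanishes on $F$, which is absurd.
\end{proof}

We need one result from the thermodynamic formalism.

\begin{theorem}[Feng \cite{Fe}; see also \cite{FK}]\label{thm:feng}
Suppose the matrices $A_i$ have no common proper non-zero invariant subspace. For $t>0$ let $P(t)=\lim\frac1n\log\sum_{|I|=n}\|A_I\|^t$. Then there are a probability measure $\nu$ on $\Lambda^{\mathbb N}$ and a constant $C$ such that the set of sequences beginning with $I$ has measure between $C^{-1}e^{-|I|P(t)}\|A_I\|^t$ and $Ce^{-|I|P(t)}\|A_I\|^t$.
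\end{theorem}

Choose $t>0$ with $P(t)=0$ and identify $\Lambda^{\mathbb N}$ with $F$. We obtain a measure $\nu$ on $F$ with
\begin{equation}\label{eq:gibbs}
\nu(F_I)\asymp\|A_I\|^t .
\end{equation}
It is regular because $\|A_{Ii}\|\ge\alpha_-\|A_I\|$.

\subsection{Reduced embeddings}

By an \emph{embedding} we mean a non-constant $g\in\cP$ with $g(F)\subseteq F$. It is not assumed to be injective. An embedding is \emph{reduced} if $g(F)$ meets at least two first-level cylinders. By Lemma \ref{lem:generic}(3), every embedding factors uniquely as $g=\phi_J\overline g$ with $\overline g$ reduced. Here $F_J$ is the smallest cylinder containing $g(F)$.

For a reduced embedding $g$ and a word $I$, define $g\cdot I=\overline{g\phi_I}$, and define the word $J(g,I)$ by
\[
g\phi_I=\phi_{J(g,I)}\,(g\cdot I).
\]
Then $(g\cdot I)\cdot I'=g\cdot II'$ and $J(g,II')=J(g,I)J(g\cdot I,I')$. The operation preserves degree and rank. For $x\in F$, the cylinders $F_{J(g,x|n)}$ decrease to the point $g(x)$.

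Let $\cN_q$ be the set of reduced embeddings of degree at most $q$. It is closed and bounded in $\cP_q$, hence compact. Cylinders are open and closed in $F$, so $g\mapsto J(g,I)$ is locally constant on $\cN_q$. Compactness and equivalence of norms now give the following.

\begin{Lemma}\label{lem:transducer}
Fix $q$. There is $L$ with $|J(g,I)|\le L|I|$ for all $g\in\cN_q$ and all $I$. For every $n$ there is $\delta_n>0$ such that, if $g,g'\in\cN_q$, $\|g-g'\|<\delta_n$ and $|I|\le n$, then $J(g,I)=J(g',I)$ and
\[
\|g\cdot I-g'\cdot I\|\asymp_n\|g-g'\| .
\]
\end{Lemma}

\subsection{Glossary of main notations}

\begin{center}
\begin{tabular}{|c|l|}
\hline
Notation & Meaning\\
\hline
$\Phi^*$ & The semigroup of the maps $\phi_I$, including the identity\\
$\cP$, $\cP_q$ & Affine maps (A) or polynomial maps (Z); those of degree $\le q$\\
$\|g\|$ & $\max_{x\in F}|g(x)|$\\
$\cN_q$ & Reduced embeddings of degree $\le q$\\
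$g\cdot I$, $J(g,I)$ & The factorization $g\phi_I=\phi_{J(g,I)}(g\cdot I)$ with $g\cdot I$ reduced\\
$k$, $\cM$ & The least rank of an embedding; members of $\cN_q$ of rank $k$\\
$E_I$ & $\phi_I^{-1}(E\cap F_I)$\\
$\sigma_k(M)$ & The $k$-th largest singular value of $M$\\
$\omega$, $\nu$ & The function in Lemma \ref{lem:chain}; the measure in \eqref{eq:gibbs}\\
\hline
\end{tabular}
\end{center}

\section{Tangent maps}\label{sec:tangent}

The next proposition reduces questions about smooth maps to questions about polynomials. It is the only place where the bound $r\ge\kappa^2$ is used.

\begin{Proposition}\label{prop:tangent}
Let $g_n\to g$ in $C^r$ near a point $p\in F$, with $Dg(p)\ne0$. In case (A) assume that the $g_n$ are affine. Let $I_n$ be words with $F_{I_n}\to\{p\}$. Let $E_n\subseteq F$ be compact sets with $E_n\to F$ and $g_n\phi_{I_n}(E_n)\subseteq F$.

Then for large $n$ there is a smallest cylinder $F_{J_n}$ containing $g_n\phi_{I_n}(E_n)$. Along a subsequence, $\phi_{J_n}^{-1}g_n\phi_{I_n}$ converges to a member of $\cN_r$, in $C^1$ on bounded sets.
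\end{Proposition}

\begin{proof}
Put $\ell=|I_n|$, so $\ell\to\infty$. Fix $x_0\in F$, and let $P_n$ be the Taylor polynomial of degree $r$ of $g_n\phi_{I_n}$ at $x_0$. The remainder $g_n\phi_{I_n}-P_n$ vanishes in case (A). In case (Z) it is $o(\alpha_+^{r\ell})$ in $C^1$ on bounded sets.

For large $n$ we have $\max_{E_n}|P|\ge\|P\|/2$ for every $P\in\cP_r$. By equivalence of norms,
\[
\diam P_n(E_n)\gtrsim\|DP_n(x_0)\|=\|Dg_n(\phi_{I_n}x_0)A_{I_n}\|\gtrsim\alpha_-^{\ell}=\alpha_+^{\kappa\ell}.
\]
The remainder is of smaller order, so also $\diam g_n\phi_{I_n}(E_n)\gtrsim\alpha_+^{\kappa\ell}$. Thus $J_n$ exists and $|J_n|\le\kappa\ell+O(1)$. Consequently
\[
\|A_{J_n}^{-1}\|\le\alpha_-^{-|J_n|}=O(\alpha_+^{-\kappa^2\ell}),
\]
and $\phi_{J_n}^{-1}g_n\phi_{I_n}-\phi_{J_n}^{-1}P_n\to0$ in $C^1$ on bounded sets.

The polynomials $\phi_{J_n}^{-1}P_n$ are uniformly bounded on $E_n$, so a subsequence converges to some $Q\in\cP_r$. The set $\phi_{J_n}^{-1}g_n\phi_{I_n}(E_n)$ lies in $F$ and meets two first-level cylinders. The same is therefore true of its limit $Q(F)$.
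\end{proof}

\section{Embeddings of least rank}\label{sec:rank}

Let $k\ge1$ be the least rank of an embedding, of any degree. Fix any $q\ge r$ that is large enough for
\[
\cM=\{g\in\cN_q: g\text{ has rank }k\}
\]
to be non-empty. Having rank at most $k$ is a closed condition, and no embedding has smaller rank. Hence $\cM$ is compact. It is invariant under the continuous maps $g\mapsto g\cdot I$. Our aim is to show that $k=d$.

\subsection{Embeddings with a common image}

\begin{Proposition}\label{prop:bounded}
There is $N$ such that at most $N$ members $g$ of $\cM$ have any given image $g(\RR^d)$. If $k=d$, then $\cM$ is finite.
\end{Proposition}

We prove this here in case (A). Case (Z) is proved in Section \ref{sec:poly}.

\begin{proof}[Proof in case (A)]
If $k=d$, all members of $\cM$ have the same image, so we need only prove the first statement. By compactness it suffices to bound from below the distance between distinct members of $\cM$ with the same image. All implicit constants depend only on $\Phi$.

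Let $g,G\in\cM$ and let $X$ be an affine map with $\|X\|=1$. Choose a cylinder $F_K$ on which $X$ has no zero. By Lemma \ref{lem:generic}(1) there is $\psi\in\phi_K\Phi^*$ such that $g\psi G$ is non-constant. This map is an embedding, so by the minimality of $k$ it has rank $k$. By compactness there are a finite set $\Psi\subseteq\Phi^*$ and $c>0$ such that, for every such triple $(g,G,X)$, some $\psi\in\Psi$ satisfies
\begin{equation}\label{eq:psi}
\min_F|X\psi|>c,\qquad \sigma_k(D(g\psi G))>c .
\end{equation}

Suppose that $g,g'\in\cM$ have the same image $V$, and that $\eps=\|g-g'\|>0$ is small. Fix $G_0\in\cM$ and $x_0\in F$, and put $S=(\ker DG_0)^\perp$. We construct points $x_j\in x_0+S$ and maps $G_j\in\cM$ with $\ker DG_j=S^\perp$, such that
\begin{equation}\label{eq:induct}
x_0,\dots,x_j\ \text{ is an $O(\eps)$-chain},\qquad G_j(x_i)\in F\quad\text{for all }i\le j.
\end{equation}

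Given $G_j$ and $x_j$, choose $\psi$ as in \eqref{eq:psi} for $g$, $G_j$ and $X=(g'-g)/\eps$. Put $P=g\psi G_j$ and $P'=g'\psi G_j$. Both maps restrict to bijections $x_0+S\to V$. The linear parts of the inverses are bounded and differ by $O(\eps)$. Since $G_j(x_j)\in F$, we have $|P'(x_j)-P(x_j)|\asymp\eps$. Define $x^\pm\in x_0+S$ by
\[
P(x^+)=P'(x_j),\qquad P'(x^-)=P(x_j).
\]
Then $|x^\pm-x_j|\asymp\eps$ and $|x^++x^--2x_j|=O(\eps^2)$. Moreover,
\[
\sum_\pm|x^\pm-x_0|^2=2|x_j-x_0|^2+2\langle x_j-x_0,\,x^++x^--2x_j\rangle+\sum_\pm|x^\pm-x_j|^2 .
\]
So there are constants $\rho,c'>0$ such that, whenever $|x_j-x_0|\le\rho$, one of the two points satisfies
\[
|x^\pm-x_0|^2\ge|x_j-x_0|^2+c'\eps^2 .
\]
Let $x_{j+1}$ be this point. Put $G_{j+1}=\overline P$ if the sign is $+$, and $G_{j+1}=\overline{P'}$ if it is $-$.

The chosen map $P$ or $P'$ sends $x_0,\dots,x_{j+1}$ into $F$. The members of $\cM$ are uniformly Lipschitz. Hence the points $G_{j+1}(x_i)$ form an $O(\eps)$-chain in some set $\phi_J^{-1}(F)$, and this chain starts in $F$. By Lemma \ref{lem:chain} it lies in $F$, which proves \eqref{eq:induct} for $j+1$.

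After finitely many steps we have $|x_j-x_0|>\rho$. Since $\sigma_k(DG)$ is bounded below on $\cM$, Lemma \ref{lem:chain} gives
\[
\rho\lesssim|G_j(x_j)-G_j(x_0)|\le\omega(O(\eps)).
\]
This is impossible for small $\eps$.
\end{proof}

\subsection{Embeddings without overlaps}

Call $g\in\cM$ \emph{free} if the maps $g\phi_I$ are pairwise distinct.

\begin{Lemma}\label{lem:free}
$\cM$ contains a free element.
\end{Lemma}

\begin{proof}
Let $\cM_0\subseteq\cM$ be a minimal non-empty closed set invariant under all the maps $g\mapsto g\cdot I$. Every orbit in $\cM_0$ is dense in $\cM_0$. The equation $g\phi_I=g\phi_{I'}$ says that $ga=g$, where $a=\phi_I\phi_{I'}^{-1}$. By Baire's theorem it suffices to show that, for each affine map $a\ne\mathrm{id}$, the closed set $\{g\in\cM_0:ga=g\}$ has empty interior in $\cM_0$.

Suppose it has interior. By minimality and compactness there are words $K_1,\dots,K_m$ such that each $g\in\cM_0$ is sent into this set by some $K_j$. Fix $g\in\cM_0$ and apply this to every $g\cdot I$. We find that for every $\psi\in\Phi^*$ there is $j$ with $g\psi\phi_{K_j}a=g\psi\phi_{K_j}$. Now choose $x$ with $a(x)\ne x$. The pairs of points $\phi_{K_j}a(x)\ne\phi_{K_j}(x)$ contradict Lemma \ref{lem:generic}(1).
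\end{proof}

\subsection{Counting cylinders}

\begin{Proposition}\label{prop:positive}
If $g\in\cM$ is free, then $\nu(g(F))>0$.
\end{Proposition}

\begin{proof}
If $J(g,I)=J$, then $g\cdot I=\phi_J^{-1}g\phi_I$ is a member of $\cM$ with image $\phi_J^{-1}g(\RR^d)$. As $g$ is free, different words $I$ give different members. By Proposition \ref{prop:bounded}, the map $I\mapsto J(g,I)$ is at most $N$-to-one on the set of all words.

By Lemma \ref{lem:generic}(2) and compactness, there are $n_1$ and $c>0$ with the following property. For every $y\in F$ and every unit vector $v$, some word $K$ with $|K|\le n_1$ satisfies $|D(g\phi_K)(y)v|\ge c$. Fix $x_0\in F$. Given a word $I$, take $y=\phi_I(x_0)$ and take $v$ along a longest axis of the image of the unit ball under $A_I$. This gives a word $K=K(I)$. By equivalence of norms on $\cP_q$,
\[
\diam g\phi_{KI}(F)\gtrsim\|D(g\phi_K)(y)A_I\|\ge c\|A_I\| .
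\]
Put $\widehat I=J(g,K(I)I)$. Since $g\phi_{KI}(F)\subseteq F_{\widehat I}$, we get $\|A_{\widehat I}\|\gtrsim\|A_I\|$. By \eqref{eq:gibbs},
\[
\nu(F_{\widehat I})\gtrsim\nu(F_I).
\]
The map $I\mapsto\widehat I$ is at most $N(n_1+1)$-to-one, and $|\widehat I|\le L(|I|+n_1)$ by Lemma \ref{lem:transducer}.

Let $U_j$ be the union of the level-$j$ cylinders that meet $g(F)$. Each $F_{\widehat I}$ meets $g(F)$, so
\[
n+1=\sum_{|I|\le n}\nu(F_I)\lesssim\sum_{|I|\le n}\nu(F_{\widehat I})\lesssim\sum_{j\le L(n+n_1)}\nu(U_j).
\]
Since $\nu(U_j)$ decreases to $\nu(g(F))$, this limit is positive.
\end{proof}

\begin{Corollary}\label{cor:finite}
Every embedding has rank $d$, and $\cN_q$ is finite for every $q$.
\end{Corollary}

\begin{proof}
Let $g\in\cM$ be free, and suppose $k<d$. In case (A) the image of $g$ lies in a hyperplane. In case (Z) the components of $g$ are algebraically dependent, so the image lies in the zero set of a non-zero polynomial. By Lemma \ref{lem:null} we get $\nu(g(F))=0$, contradicting Proposition \ref{prop:positive}.

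Thus $k=d$, and $\cN_q=\cM$ is finite by Proposition \ref{prop:bounded}. This holds for all large $q$, hence for all $q$.
\end{proof}

\section{Affine case: Proof of Theorem \ref{thm:affine}}\label{sec:affine}

We work in case (A) and put $\cN=\cN_1$. By Corollary \ref{cor:finite} this is a finite set of invertible maps. The factorization $g=\phi_J\overline g$ gives the first statement of the theorem.

To prove that images have interior, it is enough to consider $g\in\cN$. Put $E=g(F)$. An invertible map is free, so $\nu(E)>0$ by Proposition \ref{prop:positive}. Hence $E$ has a full point $y$.

We claim that the sets $E_J$ take only finitely many values. Suppose $x\in F$ and $g(x)\in F_J$, and let $I$ be the shortest prefix of $x$ with $g(F_I)\subseteq F_J$. By Lemma \ref{lem:transducer}, $J(g,I)=JJ'$ with $|J'|\le L$. Therefore
\[
\phi_J^{-1}g(x)\in\phi_{J'}(g\cdot I)(F)\subseteq E_J .
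\]
So $E_J$ is a union of sets from the finite family $\{\phi_{J'}h(F):|J'|\le L,\ h\in\cN\}$, proving the claim. As $E_{y|n}\to F$, it follows that $E_{y|n}=F$ for large $n$. Thus $E$ contains a cylinder.

Finally, let $g$ be any embedding and write $g^n=\phi_{J_n}h_n$ with $h_n\in\cN$. Since $g^{n+1}(F)\subseteq g^n(F)$, the word $J_n$ is a prefix of $J_{n+1}$. There are $n$ and $1\le p\le|\cN|$ with $h_{n+p}=h_n$. Writing $J_{n+p}=J_nK$, we obtain
\[
g^p=g^{n+p}g^{-n}=\phi_{J_n}\phi_K\phi_{J_n}^{-1}. \tag*{\qed}
\]

\section{Smooth case: Proof of Theorems \ref{thm:smooth} and \ref{thm:measure}}\label{sec:smooth}

\subsection{Reduction to affine maps}

In case (Z), if $g$ and $g'$ are non-constant polynomial maps, then
\begin{equation}\label{eq:degree}
\deg(g\psi g')=\deg g\cdot\deg g'\qquad\text{for some }\psi\in\Phi^* .
\end{equation}
Indeed, let $u,u'$ be the leading homogeneous parts of $g,g'$. The condition $u\circ A\circ u'\not\equiv0$ holds for some matrix $A$, and so it holds for some $A_I$ by Zariski density.

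\begin{Proposition}\label{prop:degree}
In case (Z), every embedding is affine.
\end{Proposition}

\begin{proof}
Let $g$ be a reduced embedding of degree $q$, and choose $x\in F$ with $Dg(x)\ne0$. The maps $g\cdot(x|n)$ have degree exactly $q$, and lie in the finite set $\cN_q$. By Proposition \ref{prop:tangent}, a subsequence of them converges to a map of degree at most $r$. The subsequence is eventually constant, so $q\le r$.

Hence there is an embedding $g$ of maximal degree. By \eqref{eq:degree} with $g'=g$, this degree is $1$.
\end{proof}

So in both cases the reduced embeddings form the finite set $\cN$ of Theorem \ref{thm:affine}.

\subsection{From tangent maps to exact equality}

Let $g$ be affine in case (A), or $C^r$ on an open set $U$ in case (Z). Let $E\subseteq F$ be a compact subset of the domain of $g$, such that $g(E)\subseteq F$ and $Dg\ne0$ on $E$. Call a word $I$ \emph{$\ell$-full} if $|I|\ge\ell$ and $E_I$ meets every cylinder of level $\ell$.

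\begin{Lemma}\label{lem:shadow}
There is $\ell$ with the following property. To each $\ell$-full word $I$ one can assign a map $a_I=\phi_Jh\phi_I^{-1}$, with $h\in\cN$, so that $g(x)=a_I(x)$ for every $x\in E\cap F_I$ whose prefixes of length at least $|I|$ are all $\ell$-full.
\end{Lemma}

\begin{proof}
Let $\delta>0$ be small. By Proposition \ref{prop:tangent} and the compactness of $E$, the following holds for all large $\ell$. For each $\ell$-full $I$ there is a smallest cylinder $F_{J_I}$ containing $g(E\cap F_I)$, and there is $h_I\in\cN$ with
\[
\max_F\,|\phi_{J_I}^{-1}g\phi_I-h_I|<\delta .
\]
Put $a_I=\phi_{J_I}h_I\phi_I^{-1}$.

Suppose that $I$ and $Ii$ are both $\ell$-full. The sets $\phi_{J_I}^{-1}g(E\cap F_{Ii})$ and $h_I(F_i)$ are contained in $F$, and their Hausdorff distance is at most $\delta+O(\alpha_+^\ell)$. There are only finitely many pairs $(h_I,i)$. So, if $\delta$ is small and $\ell$ is large, the two sets have the same smallest containing cylinder. This means that $J_{Ii}=J_IJ(h_I,i)$. It follows that $\|h_{Ii}-h_I\cdot i\|=O(\delta)$. As $\cN$ is finite, $h_{Ii}=h_I\cdot i$ when $\delta$ is small. These two identities give $a_{Ii}=a_I$.

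For $x$ as in the statement we therefore have $a_{x|n}=a_I$ for all $n\ge|I|$. The smallest cylinder containing $a_I(F_{x|n})$ is $F_{J_{x|n}}$, and it also contains $g(x)$. These cylinders decrease to the point $a_I(x)$, so $g(x)=a_I(x)$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $E\subseteq U$ be a cylinder containing $x$ on which $Dg\ne0$. Every sufficiently long word $I$ with $F_I\subseteq E$ is $\ell$-full. By Lemma \ref{lem:shadow}, $g=a_I$ on $F_I$ for all such $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
The set $F\cap g^{-1}F\cap\{Dg\ne0\}$ is a countable union of compact sets $E$. Almost every point of such an $E$ is full, and all sufficiently long prefixes of a full point are $\ell$-full. Lemma \ref{lem:shadow} now gives (2), and also the same statement for affine maps in case (A).

In the setting of (1), the set $\{Dg=0\}$ is null by Lemma \ref{lem:null}. Hence $g$ agrees with some $\phi_Jh\phi_I^{-1}$ on a set of positive measure. Applying Lemma \ref{lem:null} to the components of the difference shows that the two maps are equal.
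\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
We may assume $F\cap U\neq\emptyset$. The proof of Proposition \ref{prop:tangent} applies unchanged to maps between two attractors, with $\alpha_\pm$ taken over both systems. Applied to $g$ and $g^{-1}$, it gives non-constant polynomial maps $P,P'$ with $P(F)\subseteq F'$ and $P'(F')\subseteq F$.

By \eqref{eq:degree} for the second system, there is a composition $\psi$ of its maps such that $P'\psi P$ has degree $\deg P'\cdot\deg P$. This map is an embedding of $F$, so it is affine and invertible. Hence $P'$ is affine and invertible. Now apply Theorem \ref{thm:smooth} to $P'g$.
\end{proof}

\section{Proof of Proposition \ref{prop:bounded} for polynomial maps}\label{sec:poly}

We work in case (Z), with $k$, $q$ and $\cM$ as at the start of Section \ref{sec:rank}. Besides these definitions, we use only Sections \ref{sec:prelim} and \ref{sec:tangent}.

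The argument for affine maps needs two changes. First, the image of a polynomial map may have several nearby sheets, so we must find close maps that parametrize the same sheet. Second, composition raises the degree, so we lose compactness. To recover it we build the chain inside a very small cylinder and pass to a tangent map at the end.

\subsection{Pairs on a common sheet}

\begin{Lemma}\label{lem:rank}
Let $g_n\to g$ in $\cM$, and suppose that $Dg(y)$ has rank $k$. Let $\pi:\RR^d\to\RR^k$ be linear and injective on the range of $Dg(y)$. Then there are a neighbourhood $O$ of $y$, a ball $B$ centred at $\pi g(y)$, and, for large $n$, real-analytic maps $\gamma_n:B\to g_n(\RR^d)$ such that
\[
\pi\gamma_n=\mathrm{id},\qquad g_n=\gamma_n\pi g_n\ \text{ on }O .
\]
\end{Lemma}

\begin{proof}
Choose a linear map $\pi':\RR^d\to\RR^{d-k}$ such that $(\pi g,\pi')$ has invertible derivative at $y$. For large $n$, the map $(\pi g_n,\pi')$ is a chart onto a fixed product of balls $B\times B'$. Its domain contains a fixed neighbourhood $O$ of $y$, and its inverse is uniformly Lipschitz. In this chart $\pi g_n$ is the projection to $B$. Since $Dg_n$ has rank at most $k$ everywhere, $g_n$ does not depend on the $B'$ coordinate.
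\end{proof}

For $c>0$ let $\cM(c)$ be the compact set of $g\in\cM$ such that $\sigma_k(Dg(x))\ge c$ for all $x\in F$. Each $g\in\cM$ has derivative of rank $k$ throughout some cylinder. By compactness we can fix $c>0$ and $n_0$ such that
\begin{equation}\label{eq:regular}
\text{every $g\in\cM$ has a word $K$ with $1\le|K|\le n_0$ and $g\cdot K\in\cM(2c)$.}
\end{equation}
The charts in Lemma \ref{lem:rank}, together with compactness, give $\rho>0$ with the following property. If $g\in\cM(c)$, $x\in F$ and $|x'-x|\le\rho$, then there is $x''$ with $g(x'')=g(x')$ and $|x''-x|=O(|g(x')-g(x)|)$. One takes the point with the $B$ coordinate of $x'$ and the $B'$ coordinate of $x$.

We call $(g,g')$ a \emph{pair of size} $\eps>0$ if $g\in\cM(c)$, $g'\in\cM$, $\|g-g'\|=\eps$, and for every $x\in F$ there is $x'$ with $|x'-x|\le\rho$ and $g(x')=g'(x)$. By the last remark, we can then choose $x'$ with
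\begin{equation}\label{eq:lift}
g(x')=g'(x),\qquad |x'-x|=O(\eps).
\end{equation}

\begin{Lemma}\label{lem:pairs}
If Proposition \ref{prop:bounded} fails, there are pairs of arbitrarily small size.
\end{Lemma}

\begin{proof}
The sets $g(\RR^d)\cap\pi^{-1}(b)$, for $g\in\cP_q$, linear $\pi:\RR^d\to\RR^k$ and $b\in\RR^k$, form a semialgebraic family. So those that are finite have at most $N_0$ points, where $N_0$ depends only on $d$ and $q$ \cite[Section 9.3]{BCR}. If $g$ has rank $k$, then $g(\RR^d)$ is a semialgebraic set of dimension $k$, so for each $\pi$ the intersection is finite for almost every $b$.

Suppose the proposition fails. By compactness, for each $n$ there are distinct $g_n^0,\dots,g_n^{N_0}\in\cM$ that all converge to the same $g\in\cM$ as $n\to\infty$. If $k<d$, they can be taken to have a common image for each $n$. Choose $y\in F$ where $Dg$ has rank $k$. Let $\gamma_n^j$ be given by Lemma \ref{lem:rank}, with the same $\pi$, $O$ and $B$ for all $j$.

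If $k=d$, all the $\gamma_n^j$ equal $\pi^{-1}$. If $k<d$, then for almost every $b\in B$ two of the points $\gamma_n^j(b)$ coincide. By analyticity, two of the maps $\gamma_n^j$ are equal. In either case we obtain $g_n\ne g_n'$, both converging to $g$, with the same $\gamma_n$.

For $x$ in a small neighbourhood of $y$ we can solve $\pi g_n(x')=\pi g_n'(x)$ with $|x'-x|\to0$ uniformly. Applying $\gamma_n$ gives $g_n(x')=g_n'(x)$. By \eqref{eq:regular} there is a cylinder $F_K$ in this neighbourhood with $g\cdot K\in\cM(2c)$. By Lemma \ref{lem:transducer}, $(g_n\cdot K,g_n'\cdot K)$ is a pair for large $n$, and its size tends to zero.
\end{proof}

From now on we assume that there are pairs of arbitrarily small size, and derive a contradiction.

\subsection{Controlling the size and direction of a step}

\begin{Lemma}\label{lem:size}
There is $C_1$ such that, for every small $\eps>0$, there is a pair whose size lies in $[\eps,C_1\eps]$.
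\end{Lemma}

\begin{proof}
Let $(g,g')$ be a pair of small size, and let $K$ be a word of bounded length with $g\cdot K\in\cM(c)$. By Lemma \ref{lem:transducer} and \eqref{eq:lift}, we have $J(g,K)=J(g',K)$, and $(g\cdot K,g'\cdot K)$ is a pair of comparable size.

By compactness of the unit sphere of $\cP_q$, there is $\ell$ such that each non-zero member of $\cP_q$ has no zero on some cylinder of level $\ell$. Start with a pair $(g,g')$ of size less than $\eps$, and choose $K_0$ of length $\ell$ with $g\ne g'$ throughout $F_{K_0}$. By \eqref{eq:regular}, choose words $K_1,K_2,\dots$ of length between $1$ and $n_0$ so that $g\cdot K_0\cdots K_j\in\cM(c)$ for all $j\ge1$. Apply $K_0K_1$, then $K_2$, then $K_3$, and so on, to the pair. As long as the size is below $\eps$, each step gives a new pair and multiplies the size by at most a constant $C_1$.

If the size stayed below $\eps$ forever, we would have $J(g,K_0\cdots K_j)=J(g',K_0\cdots K_j)$ for every $j$. Then $g(x)=g'(x)$ at the point $x\in F_{K_0}$ coded by $K_0K_1\cdots$, which is false. The first pair of size at least $\eps$ is the one we want.
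\end{proof}

\begin{Lemma}\label{lem:direction}
There is $C_2$ with the following property. Let $g\in\cM(c)$. Let $X\in\cP_q$ have norm one, with $X(x)$ in the range of $Dg(x)$ for all $x\in F$. Let $y\in F$, let $T\subseteq\RR^d$ be a $k$-dimensional subspace, and let $\beta:T\to\RR^d$ be a non-zero linear map. Then there are $\chi\in\Phi^*$ and $u\in T$ such that $D(g\chi)(y)$ is injective on $T$, and
\[
D(g\chi)(y)u=X(\chi y),\qquad C_2^{-1}\|\beta\|\le|\beta u|\le C_2\|\beta\| .
\]
\end{Lemma}

\begin{proof}
Normalize $\|\beta\|=1$. For an affine map $\chi$, put $M=D(g\chi)(y)|_T$. The vector
\[
\det(M^*M)\,\beta\,\mathrm{adj}(M^*M)\,M^*X(\chi y)
\]
is a polynomial function of $\chi$. We check that it is not identically zero. Choose $z\in F$ with $X(z)\ne0$, a vector $v$ with $Dg(z)v=X(z)$, and $u_0\in T$ with $\beta u_0\ne0$. There is an affine map $\chi$ with $\chi y=z$ whose linear part sends $u_0$ to $v$ and sends $T$ onto a complement of $\ker Dg(z)$. At this $\chi$ the polynomial equals $\det(M^*M)^2\beta u_0\ne0$.

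By Lemma \ref{lem:zariski}, the polynomial is non-zero at some $\chi\in\Phi^*$. Then $M$ is injective, so its range is that of $Dg(\chi y)$. This range contains $X(\chi y)$, because $\chi y\in F$. The solution of $Mu=X(\chi y)$ is $u=(M^*M)^{-1}M^*X(\chi y)$, and $\beta u\ne0$.

The data $(g,X,y,T,\beta)$ range over a compact set. The same $\chi$ works for nearby data, and $u$ varies continuously. A finite cover gives $C_2$.
\end{proof}

\subsection{Construction of the chain}

Fix $i\in\Lambda$, let $p$ be the fixed point of $\phi_i$, and write $\psi_n=\phi_i^n$ and $M_n=A_i^n$. Let $S_n$ be spanned by the $k$ longest axes of the image of the unit ball under $M_n$. Let $\Pi_n$ be the orthogonal projection to $S_n$, and put $R_n=M_n^{-1}S_n$ and $\lambda_n=\sigma_k(M_n)$. By the singular value decomposition, $M_n^{-1}S_n^\perp=R_n^\perp$, and
\begin{equation}\label{eq:svd}
|M_n^{-1}v|\le|v|/\lambda_n\quad(v\in S_n),\qquad |M_n^{-1}v|\ge|v|/\lambda_n\quad(v\in S_n^\perp).
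\end{equation}
Pass to a subsequence along which
\[
S_n\to S,\qquad R_n\to R,\qquad \lambda_nM_n^{-1}\Pi_n\to\Theta .
\]
Then $\Theta|_S$ has norm one and takes values in $R$. All later subsequences are taken from this one.

By Lemma \ref{lem:zariski} there is an embedding $G^0$ of rank $k$ such that $DG^0(p)$ is injective on $S$. One can take $G^0=g\psi$, with $g\in\cM$ and a suitable $\psi\in\Phi^*$. Put $c_1=(C_1C_2^2)^{-1}$.

\begin{Lemma}\label{lem:cube}
Let $\eta>0$ and $m\ge0$. There are vectors $w_1,\dots,w_m\in R$ with $c_1\eta\le|w_j|\le\eta$ and, along a subsequence, embeddings $G_n=H_nG^0$, with $H_n$ polynomial, such that:
\begin{enumerate}
\item The $G_n$ have bounded degree and converge to a map $G$, and $DG(p)$ is injective on $S$.
\item For every $x\in F$, and every sum $w$ of a subcollection of $w_1,\dots,w_m$, there are vectors $w^{(n)}\to w$ such that $G_n\psi_n(x+w^{(n)})\in F$ for large $n$.
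\end{enumerate}
\end{Lemma}

\begin{proof}
For $m=0$ take $G_n=G^0$. Assume the statement for $m$, and put
\[
y=G(p)\in F,\qquad T=DG(p)S,\qquad \beta=\Theta\circ(DG(p)|_S)^{-1}:T\to R .
\]
The map $\beta$ is non-zero. Let $\tau=\eta/(C_1C_2\|\beta\|)$. Since $\lambda_n\to0$, Lemma \ref{lem:size} gives pairs $(g_n,g_n')$ of size $\eps_n\in[\tau\lambda_n,C_1\tau\lambda_n]$. Along a subsequence,
\[
g_n\to g\in\cM(c),\qquad \frac{g_n'-g_n}{\eps_n}\to X,\qquad \frac{\eps_n}{\lambda_n}\to\theta\in[\tau,C_1\tau].
\]
We have $\|X\|=1$. By \eqref{eq:lift}, $X(x)$ lies in the range of $Dg(x)$ for every $x\in F$. Take $\chi$ and $u$ from Lemma \ref{lem:direction}, and define
\[
G_n^+=g_n\chi G_n,\qquad G^+=g\chi G,\qquad w_{m+1}=\theta\beta u .
\]
Then $w_{m+1}\in R$ and $c_1\eta\le|w_{m+1}|\le\eta$. Property (1) holds for $G_n^+$. Property (2) persists for sums that do not involve $w_{m+1}$, because $g_n\chi(F)\subseteq F$.

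Now let $x$, $w$ and $w^{(n)}$ be as in (2) for $G_n$. We must treat the sum $w+w_{m+1}$. Put
\[
p_n=\psi_n(x+w^{(n)}),\qquad y_n=\chi G_n(p_n)\in F .
\]
Then $p_n\to p$ and $y_n\to\chi y$. By \eqref{eq:lift} there are points $y_n'=y_n+O(\eps_n)$ with $g_n(y_n')=g_n'(y_n)\in F$.

Choose $\pi$ as in Lemma \ref{lem:rank} for $g$ at the point $\chi y$. The map $\pi DG^+(p)$ is invertible on $S$. By the inverse function theorem there are $s_n\in S_n$, with $|s_n|=O(\eps_n)$, such that
\[
\pi g_n\big(\chi G_n(p_n+s_n)\big)=\pi g_n(y_n').
\]
Both arguments of $g_n$ converge to $\chi y$. So Lemma \ref{lem:rank} lets us remove $\pi$, and
\begin{equation}\label{eq:newpoint}
G_n^+(p_n+s_n)=g_n'(y_n)\in F .
\end{equation}
Subtract $G_n^+(p_n)=g_n(y_n)$ and divide by $\eps_n$. Every limit point $s\in S$ of $s_n/\eps_n$ satisfies $DG^+(p)s=X(\chi y)$, that is, $DG(p)s=u$. This determines $s$, so $s_n/\eps_n\to s$ and
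\[
M_n^{-1}s_n=\frac{\eps_n}{\lambda_n}\,(\lambda_nM_n^{-1}\Pi_n)\frac{s_n}{\eps_n}\longrightarrow\theta\,\Theta s=\theta\beta u=w_{m+1}.
\]
Since $p_n+s_n=\psi_n(x+w^{(n)}+M_n^{-1}s_n)$, equation \eqref{eq:newpoint} is property (2) for $w+w_{m+1}$.
\end{proof}

\subsection{Conclusion}

Let $\eta$ be small, and apply Lemma \ref{lem:cube} with $m\ge2d^{3/2}/(c_1\eta)$. Group the $w_j$ according to the position and sign of a coordinate of largest modulus. Some group has at least $m/2d$ members, so its sum has norm at least $1$. Add its members one at a time, and stop at the first partial sum of norm at least $1$. We obtain an $\eta$-chain of partial sums in $R$, of norm at most $2$, from $0$ to a vector $w_\eta$ with $|w_\eta|\ge1$.

By Proposition \ref{prop:tangent}, along a subsequence the maps
\[
Q_n=\overline{G_n\psi_n}=\phi_{J_n}^{-1}G_n\psi_n
\]
converge, in $C^1$ on bounded sets, to some $Q_\eta\in\cN_r$. Members of $\cN_r$ have a uniform Lipschitz constant on the $2$-neighbourhood of $F$.

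Fix $x\in F$. As $w$ runs through our partial sums, the points $Q_n(x+w^{(n)})$ form, for large $n$, a $C\eta$-chain in $\phi_{J_n}^{-1}(F)$. Here $C$ does not depend on $\eta$. For $w=0$ we may take $w^{(n)}=0$, so that the chain starts in $F$. Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:period}
|Q_\eta(x+w_\eta)-Q_\eta(x)|\le\omega(C\eta)\qquad\text{for all }x\in F.
\end{equation}

Next we follow the kernel. For $x\in F$ and large $n$, the space $W_n=\ker DG^0(\psi_nx)$ has dimension $d-k$. It converges to $\ker DG^0(p)$, which is a complement of $S$. Hence $W_n$ is the graph of a linear map $S_n^\perp\to S_n$ of norm at most $C'$, where $C'$ depends only on $G^0$ and $S$. By \eqref{eq:svd}, $M_n^{-1}W_n$ is the graph of a linear map $R_n^\perp\to R_n$ of norm at most $C'$. It lies in $\ker DQ_n(x)$, because $G_n=H_nG^0$. Passing to the limit, we find that for every $x\in F$,
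\begin{equation}\label{eq:kernel}
\ker DQ_\eta(x)\text{ contains the graph of a linear map $R^\perp\to R$ of norm at most $C'$.}
\end{equation}

Finally let $\eta\to0$ along a sequence for which $Q_\eta\to Q\in\cN_r$ and $w_\eta\to w\in R\setminus\{0\}$. By \eqref{eq:period}, $Q(x+w)=Q(x)$ on $F$, and hence on $\RR^d$. A periodic polynomial is constant along its period, so $DQ(x)w=0$ for all $x$. Property \eqref{eq:kernel} also passes to $Q$. The graph appearing there has dimension $d-k$ and does not contain $w$. Therefore $DQ(x)$ has rank at most $k-1$ at every $x\in F$.

Thus $Q$ is an embedding of rank less than $k$, contrary to the definition of $k$. So pairs cannot have arbitrarily small size, and Proposition \ref{prop:bounded} follows from Lemma \ref{lem:pairs}. \qed

\end{document}
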